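# Polynomial stability of judgment aggregation on every Boolean agenda

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arrow's theorem, Terao's theorem on hyperplane arrangements and the doctrinal paradox all describe issue-by-issue voting rules that never give an inconsistent outcome. We prove that, on every Boolean agenda, a rule that is inconsistent with probability $\delta$ is within $C\delta^c$ of a rule that is always consistent. The constants do not depend on the number of voters. The best previous general bound was of tower type. We also show that no polynomial bound holds in general when issues may take three values.

## 1. Introduction

An *agenda* is a nonempty set $P\subseteq\{0,1\}^m$ of consistent positions on $m$ issues. A *profile* of $n$ voters is an $m\times n$ matrix $X$ whose columns lie in $P$. We write $X^j$ for its $j$-th row. A *rule* is a tuple $f=(f_1,\dots,f_m)$ of functions $\{0,1\}^n\to\{0,1\}$, with outcome
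$$f(X)=(f_1(X^1),\dots,f_m(X^m)).$$
The rule is *consistent* if $f(X)\in P$ for every profile. Consistent rules are also called generalized, or multi-sorted, polymorphisms of $P$.

When $P$ is the set of sign vectors of the chambers of a central arrangement, the unanimous consistent rules are Terao's admissible maps. Terao [T] showed that they are dictatorships if the arrangement is indecomposable and has at least three hyperplanes. The braid arrangement gives Arrow's theorem. Dokow and Holzman [DH] determined all agendas that force dictatorship.

Such theorems leave open whether one can escape them by tolerating rare inconsistencies. Fix a distribution $\mu$ on $P$ with full support. Let $p_j=\Pr_{w\sim\mu}[w_j=1]$ and $\pi_j=\mathrm{Bernoulli}(p_j)^n$. Define
$$\operatorname{err}(f)=\Pr_{X\sim\mu^n}[f(X)\notin P],\qquad
\operatorname{dist}(f)=\min_{g\text{ consistent}}\ \max_j\ \pi_j(f_j\ne g_j).$$

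### Previous results

- **Rankings.** Quantitative Arrow theorems were proved by Kalai [Ka] and Mossel [M]; see [MOS] for nonuniform distributions. For uniform $\mu$, Keller [Ke] proved the bound $O(\operatorname{err}^{1/3})$ and showed that it is tight up to logarithms.
- **The doctrinal paradox**, $P=\{(a,b,a\wedge b)\}$. Nehama [N] proved a bound $O((n\cdot\operatorname{err})^{1/3})$ and asked about general agendas. Filmus, Lifshitz, Minzer and Mossel [FLMM] removed the dependence on $n$. Their underlying estimates are quasi-polynomial or worse, and they raise the possibility of polynomial ones. Chase et al. [CFMMS] treated all truth-functional agendas under the uniform distribution.
- **Intersecting families**, $P=\{00,01,10\}$. Friedgut and Regev [FR] proved that error $1/\mathrm{Tower}(O(\log(1/\varepsilon)))$ gives distance $\varepsilon$.
- **All agendas.** Alekseev and Filmus [AF] proved that $\operatorname{dist}\to0$ as $\operatorname{err}\to0$, uniformly in $n$. Their dependence is of tower type.

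### New results

**Theorem 1.** For every $P\subseteq\{0,1\}^m$ and every full-support distribution $\mu$ on $P$, there are $c,C>0$ such that, for every $n$ and every rule $f$,
$$\operatorname{dist}(f)\le C\operatorname{err}(f)^c .$$

By Keller's example one cannot take $c=1$ in general. We do not compute the constants.

One ingredient is an entropy inequality for couplings under a hard constraint. Here $D$ denotes relative entropy.

**Theorem 2.** Let $k\ge2$, and let $\mu$ have full support on $\mathrm{OR}_k=\{0,1\}^k\setminus\{0\}$. There is $C=C(\mu)$ such that the following hold for all $n$.

(a) If distributions $\nu_1,\dots,\nu_k$ on $\{0,1\}^n$ have a coupling supported on $\mathrm{OR}_k^n$, then they have a coupling $\nu$ with
$$D(\nu\|\mu^n)\le C\sum_jD(\nu_j\|\pi_j).$$

(b) Suppose $\mu^n(A_1\times\dots\times A_k)\le\delta$. Then one can delete a set of $\pi_j$-measure at most $\delta^{1/(Ck)}$ from each $A_j$ so that the remaining product is disjoint from $\mathrm{OR}_k^n$.

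The Boolean hypothesis in Theorem 1 cannot be dropped.

**Theorem 3.** There is an agenda $P\subseteq\{0,1,2\}^3$, with the uniform distribution, that has rules with $\operatorname{err}(f)\to0$ and
$$\operatorname{dist}(f)\ge\exp\big(-C\sqrt{\log(1/\operatorname{err}(f))}\big).$$

Section 8 derives polynomial bounds for Terao's theorem, for AND testing and for Kneser graphs.

The proof of Theorem 1 uses no regularity lemma. As in Terao's proof, we organize the issues by the circuits of $P$. Apart from degenerate and affine cases, an issue on a cycle of implications is essentially decided by logarithmically many voters (Sections 4–6). The remaining issues admit only finitely many kinds of obstruction, which Theorem 2 removes (Section 7).

Besides standard entropy facts, the proof uses one external result: linearity testing for general distributions.

**Theorem A** ([AF]). Let $P$ be a parity class in $\{0,1\}^m$ with $m\ge3$, and let $\mu$ have full support on $P$. Every rule $f$ is within $O_\mu(\operatorname{err}(f))$ of a consistent rule of the form $g_j(y)=b_j\oplus\bigoplus_{i\in I}y_i$, where $I\subseteq[n]$ is the same for all $j$.

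## 2. Steering

Constants $C$ may change from line to line and never depend on $n$. Write $d(a\|p)$ for the relative entropy between Bernoulli laws. We use the chain rule, convexity, data processing and Pinsker's inequality $2(a-p)^2\le d(a\|p)$.

Comparison with the $\chi^2$-divergence gives, for any distribution $\kappa$ on the support of $\mu$,
$$D((1-t)\mu+t\kappa\,\|\,\mu)\le t^2/\mu_{\min}, \tag{1}$$
where $\mu_{\min}$ is the least positive mass of $\mu$. For any event $E$, data processing gives
$$\nu(E)\log(1/\mu(E))\le D(\nu\|\mu)+\log2. \tag{2}$$
The term $\log 2$ may be omitted if $\nu(E)=1$.

In this section assume that $\rho=\min_j\min(p_j,1-p_j)>0$.

A *gadget* is a finite set of variables, each with a type in $[m]$, together with finitely many constraints. A *constraint* is an $m$-tuple of variables of types $1,\dots,m$. A *solution* assigns bits to the variables so that every constraint reads an element of $P$. A set of variables is *unconstrained* if every assignment to it extends to a solution. For a variable $v$ of type $j$, write $p_v,\pi_v,f_v$ for $p_j,\pi_j,f_j$.

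Every gadget has a *base distribution* on solutions: draw $w\sim\mu$ and give every variable of type $j$ the value $w_j$. A *$t$-perturbation* is a mixture of the base distribution, with weight $1-t$, and any distribution on solutions, with weight $t$.

A *process* draws one solution $\xi_i$ for each voter $i$, in a fixed order, possibly together with auxiliary random variables. Given the entire past, the law of $\xi_i$ is a $t_i$-perturbation, where $t_i$ is determined by the past. The *cost* of the process is $\mathbb E\sum_it_i^2$. Each variable $v$ receives a row $X^v=(\xi_i(v))_i$, and each constraint receives a profile.

**Lemma 4.** Let $V_0$ be an unconstrained set in a fixed gadget.

(a) For every $\alpha\in[0,1]^{V_0}$ there is a $t$-perturbation in which each $v\in V_0$ has mean $\alpha_v$, with $t\le\rho^{-1}\max_v|\alpha_v-p_v|$.

(b) For any distributions $\nu_v$ on $\{0,1\}^n$, $v\in V_0$, there is a process with $X^v\sim\nu_v$ and cost at most $C\sum_vD(\nu_v\|\pi_v)$.

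(c) In any process, the profile of each constraint has relative entropy at most $C\cdot\mathrm{cost}$ with respect to $\mu^n$.

*Proof.* (a) Let $t=\min(1,\rho^{-1}\max_v|\alpha_v-p_v|)$. If $t>0$, the numbers $p_v+(\alpha_v-p_v)/t$ lie in $[0,1]$. Draw bits with these means and extend them to a solution. Mix this law, with weight $t$, into the base distribution.

(b) At step $i$ apply (a), taking $\alpha_v$ to be the conditional mean of the next bit under $\nu_v$ given the past of row $v$. Pinsker's inequality and the chain rule bound the cost.

(c) This follows from (1), convexity and the chain rule. ∎

This is a sequential coupling in the style of Marton [Ma]. Take $P=\{0,1\}^m$, a single constraint, and $\nu_j=\pi_j(\cdot\mid A_j)$. With (2), the lemma recovers a known form of reverse hypercontractivity (cf. [MOS]): if $\mu$ has full support on the whole cube, then
$$\mu^n(A_1\times\dots\times A_m)\ge\prod_j\pi_j(A_j)^C. \tag{3}$$

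## 3. Proof of Theorem 2

We replace the columns of the given coupling, one at a time, by signals that name a row responsible for containing a $1$. We then reconstruct each row separately from its own signals.

### Signals

Let $\mathcal W$ be the set of words in $\{\star,0,1\}^k$ with exactly one $\star$. Let $K$ be the channel that sends $\star$ to $1$ and flips an ordinary bit with probability $\gamma$.

For small $\gamma>0$ there is a full-support law $\lambda$ on $\mathcal W$ such that applying $K$ independently to all letters produces $\mu$. To see this, draw $w\sim\mu$ and mark one of its ones uniformly at random. Given the marked position, the other bits have a full-support law on $\{0,1\}^{k-1}$. The noise operator is invertible and tends to the identity as $\gamma\to0$. So the preimage of this law is again a full-support probability distribution.

Write the $j$-th marginal of $\lambda$ as $\lambda_j=r_j\delta_\star+(1-r_j)\sigma_j$, where $\sigma_j$ is a law on $\{0,1\}$. Then $0<r_j<p_j<1$ and $\sum_jr_j=1$.

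### The forward sweep

Start with a random matrix drawn from the given coupling. For $i=1,\dots,n$, replace column $i$ by a signal $W_i\in\mathcal W$ as follows.

Let $U$ be the current matrix without column $i$, and let $U_j$ be its $j$-th row. Let $\alpha_j$ be the conditional mean of entry $(j,i)$ given $U_j$. Choose probability vectors $\theta(U)=(\theta_1,\dots,\theta_k)$ to minimize $\mathbb E\|\theta-r\|_2^2$ subject to
$$\bar\theta_j:=\mathbb E[\theta_j\mid U_j]\le\alpha_j\qquad(j\in[k]).$$
This problem is feasible: take $\theta$ to be the conditional law, given $U$, of the position of the first $1$ in column $i$.

Let $E_j$ be the event $\bar\theta_j=\alpha_j$. Then
$$\theta_j\ge r_j\quad\text{outside }E_j. \tag{4}$$
Otherwise, at the offending value of $U$, we could move a little mass to $j$ from some $l$ with $\theta_l>r_l$. This would preserve feasibility and lower the objective. It follows that $\theta=r$ outside $\bigcup_jE_j$. Since $E_j$ is determined by $U_j$, it also follows that $\bar\theta_j\ge r_j$ outside $E_j$.

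Given $U$, draw $W_i\sim\lambda$ if $\theta=r$. Otherwise draw the position of $\star$ from $\theta$, and draw the other letters independently from the laws $\sigma_j$. In both cases the $j$-th letter has law $\theta_j\delta_\star+(1-\theta_j)\sigma_j$.

Let $\Phi_i^j$ be the relative entropy of row $j$ after step $i$, with respect to $\lambda_j^{\,i}\times\mathrm{Bernoulli}(p_j)^{n-i}$. The law of $U_j$ does not change during the step, so
$$\Phi_i^j-\Phi_{i-1}^j=\mathbb E\big[d(\bar\theta_j\|r_j)-d(\alpha_j\|p_j)\big]. \tag{5}$$

Put $s_j=\log\frac{p_j(1-r_j)}{r_j(1-p_j)}>0$. We claim that, pointwise,
$$d(\bar\theta_j\|r_j)-d(\alpha_j\|p_j)\le s_j(\bar\theta_j-r_j)-d(r_j\|p_j)\mathbf 1_{E_j}. \tag{6}$$
Drop the index $j$. The identity
$$d(x\|r)-d(x\|p)=s(x-r)-d(r\|p)$$
proves (6) on $E$. Outside $E$ we have $r\le\bar\theta\le\alpha$. If $\bar\theta\ge p$, use $d(\alpha\|p)\ge d(\bar\theta\|p)$ and the same identity. If $\bar\theta\le p$, use the fact that the derivative of $d(\cdot\|r)$ is at most $s$ on $[r,p]$.

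Divide (6) by $s_j$, take expectations and sum over $j$. The linear terms cancel, because $\sum_j\theta_j=\sum_jr_j$. Now sum over $i$, using (5) and $\Phi_n^j\ge0$. With $D_0=\sum_jD(\nu_j\|\pi_j)$, and with the step index restored, we obtain
$$\sum_{i,j}\Pr[E_{ij}]\le CD_0 .$$

Hence the sum over all steps of $\mathbb E\,D(\mathrm{law}(W_i\mid U)\|\lambda)$ is at most $CD_0$. The earlier signals are part of $U$, so convexity, data processing and the chain rule give
$$D(\mathrm{law}(W)\|\lambda^n)\le CD_0,\qquad \sum_{i,j}\mathbb E\,d(\bar\theta_{ij}\|r_j)\le CD_0. \tag{7}$$
Summing (5) once more gives
$$\sum_{i,j}\mathbb E\,d(\alpha_{ij}\|p_j)\le CD_0. \tag{8}$$

### The backward sweep

Fix a step $i$, a row $j$ and a value of $U_j$, and drop the indices. Applying $K$ to the signal gives a bit of conditional mean
$$a=\bar\theta+(1-\bar\theta)\beta,\qquad \beta=\frac{p-r}{1-r}\in(0,1).$$
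In particular $|a-p|\le|\bar\theta-r|$.

We want the mean to be $\alpha\in[\bar\theta,1]$. Modify $K$ on the inputs $0$ and $1$ by outputting a constant with probability $t$. The constant is $1$ if $\alpha\ge a$, and $0$ otherwise. Some $t\in[0,1]$ gives mean $\alpha$, and
$$t\le C(|\alpha-p|+|\bar\theta-r|).$$
Indeed, if $\bar\theta\le(1+r)/2$, this follows from $t\le|\alpha-a|/\big((1-\bar\theta)\min(\beta,1-\beta)\big)$. Otherwise it follows from $t\le1$.

By (1) and Pinsker's inequality, on each input the modified channel has relative entropy at most
$$C\big(d(\alpha\|p)+d(\bar\theta\|r)\big)$$
with respect to $K$.

Starting from $W$, apply these channels for $i=n,\dots,1$, using independent randomness in different rows. The channel used at entry $(j,i)$ is selected by the current other entries of row $j$. By induction, after step $i$ is undone, each row has the law it had before step $i$ of the forward sweep. So the final matrix $X'$ has row laws $\nu_j$.

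Compare the law of $(W,X')$ with the law obtained by drawing $W\sim\lambda^n$ and applying $K$ everywhere. By the chain rule, (7) and (8), the relative entropy is at most $CD_0$. Forgetting $W$ proves (a).

### Removal

Put nonnegative weights on the profiles in $(A_1\times\dots\times A_k)\cap\mathrm{OR}_k^n$, so that the profiles with $j$-th row $y$ have total weight at most $\pi_j(y)$. Choose the weights to maximize their sum $\eta$. Delete from $A_j$ the rows $y$ for which equality holds. They have measure at most $\eta$. By maximality, every profile in the product contains a deleted row.

If $\eta>0$, the normalized weights form a coupling whose marginals satisfy $D(\nu_j\|\pi_j)\le\log(1/\eta)$. Every coupling of these marginals is supported on $\prod_jA_j$. So (a) and (2) give $\log(1/\delta)\le Ck\log(1/\eta)$, which proves (b). ∎

## 4. Proof of Theorem 1: first reductions

Suppose Theorem 1 fails for $(P,\mu)$. For each integer $h\ge2$ there is then a rule $f$, on some number of voters, with $\operatorname{dist}(f)>h\operatorname{err}(f)^{1/h}$. Put
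$$\varepsilon=\operatorname{dist}(f)/2\le1/2,\qquad L=\log(1/\varepsilon).$$
Then $\operatorname{err}(f)\le\varepsilon^h$.

All asymptotics refer to $h\to\infty$. A nonnegative quantity is *negligible* if it is at most $\varepsilon^{\omega(1)}$, and *noticeable* if it is at least $\varepsilon^{O(1)}$. A quantity that is not negligible is noticeable along a subsequence. Negligibility survives taking fixed positive powers and multiplying by $e^{O(L)}$.

We will construct, along a subsequence, a consistent rule at negligible distance from $f$. This contradicts $\operatorname{dist}(f)=2\varepsilon$. The parameter $\varepsilon$ stays fixed when we modify $f$ or $P$. Write $P_S$ for the projection of $P$ to a set $S$ of issues.

Call a process *cheap* if its cost is $O(L)$. Lemma 4(c) and (2) give the following.

**Lemma 5.** Suppose $\Pr[f(X)\notin Q]$ is negligible. In a cheap process on a fixed gadget, with probability $1-o(1)$ the assignment $v\mapsto f_v(X^v)$ makes every constraint read an element of $Q$.

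### Strategies

Let $Z\subseteq\{0,1\}^d$ and $T\subseteq[d]$. A *$T$-strategy* for $Z$ is a map $\phi:\{0,1\}^T\to Z$ such that $\phi(u)_l=u_l$ for $l\in T$, and each coordinate $\phi(u)_l$ depends only on $u|_{T\cap[l]}$. The next lemma is the order-shattering identity of Anstee, Rónyai and Sali [ARS].

**Lemma 6.** The set $Z$ has a $T$-strategy for exactly $|Z|$ sets $T$.

*Proof.* The case $d=0$ is trivial. Otherwise let $Z_0,Z_1$ be the two sections at the first coordinate, and let $T'\subseteq\{2,\dots,d\}$. Then $Z$ has a $T'$-strategy if and only if at least one section does. It has a $(T'\cup\{1\})$-strategy if and only if both sections have a $T'$-strategy. So the count for $Z$ is the sum of the counts for $Z_0$ and $Z_1$. ∎

The *$T$-tree* has a variable $z_{l,u}$ for each $l\in[d]$ and $u\in\{0,1\}^{T\cap[l]}$. Each $u\in\{0,1\}^T$ determines a *branch* $z(u)=(z_{l,u|_{T\cap[l]}})_{l\in[d]}$. For $l\in T$, we call $z_{l,u}$ a *choice variable* with *label* $u_l$. We use two facts.

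- **(S1)** If $Z$ has a $T$-strategy, every assignment to the choice variables extends to one with all branches in $Z$. To extend it, run the strategy along each branch on the bits actually assigned.
- **(S2)** If some assignment has all branches in $Z$ and gives each choice variable its label, then $Z$ has a $T$-strategy.

### Removing constant functions

Pass to a subsequence on which each $\pi_j(f_j=a)$ is either negligible or noticeable. Let $N$ be the set of issues for which both values are noticeable. For $j\in N$ we have $0<p_j<1$. The other functions are at negligible distance from constants, which form a vector $a^*$. Let
$$Q=\{b\in\{0,1\}^N:(b,a^*)\in P\}\subseteq P_N .$$
The outcome of $(f_j)_{j\in N}$ lies in $Q$ except with negligible probability.

**Lemma 7.** $Q=P_N$.

*Proof.* The set $Q$ is nonempty, which settles the case $N=\emptyset$. Otherwise work over the agenda $P_N$, and suppose that it has a $T$-strategy. Make the $T$-tree a gadget whose constraints are its branches. By (S1), the choice variables are unconstrained.

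For each choice variable $v$, let $\nu_v$ be $\pi_v$ conditioned on $f_v$ being equal to the label of $v$. Then $D(\nu_v\|\pi_v)=O(L)$, so Lemma 4(b) gives a cheap process with these row laws. By Lemma 5 and (S2), $Q$ has a $T$-strategy. Lemma 6 now gives $|Q|\ge|P_N|$. ∎

Thus every consistent rule for $P_N$ extends by the constants $a^*$ to a consistent rule for $P$. We may therefore replace $P$ by $P_N$.

Next, suppose that issues $j\neq l$ are always equal on $P$, or always opposite. Then $f_l(y)$ agrees with $f_j(y)$, respectively with $1-f_j(\mathbf 1-y)$, outside a negligible set. We may drop issue $l$ and recover $g_l$ from $g_j$ by the same formula.

From now on, **every $f_j$ takes both values noticeably, and no two issues are always equal or always opposite.**

## 5. Issues decided by few voters

A relation is *definable* if it is a projection of the solution set of a gadget; these are the primitive positive definitions of universal algebra. Each $P_S$ is definable. Definable relations are closed under conjunction, projection and identification of variables of the same type.

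For a relation $R(x,x',z)$, where $z$ is a tuple, let $R^z\subseteq\{0,1\}^2$ be the fiber over $z$. Call issue $j$ *pinned* if there is a definable $R(x,x',z)$, with $x,x'$ of type $j$, such that one fiber equals $\{00,11\}$ and another equals $\{0,1\}^2$.

**Proposition 8.** If $j$ is pinned, then $f_j$ is at negligible distance from a function of $O(L)$ voters.

*Proof.*

**Step 1: a gadget.** Intersecting $R$ with its transpose, we may assume that it is symmetric in $x,x'$. Let
$$Z=\{z:R^z\supseteq\{00,11\}\},\qquad Z'=\{z:R^z=\{0,1\}^2\}.$$
Then $\emptyset\ne Z'\subsetneq Z$. By Lemma 6, there is $T$ such that $Z$ has a $T$-strategy and $Z'$ has none.

Take the $T$-tree and four more variables $x,x',c_0,c_1$ of type $j$. For each branch impose
$$R(x,x',z(u)),\qquad R(c_0,c_0,z(u)),\qquad R(c_1,c_1,z(u)),$$
using fresh auxiliary variables each time. Let $V_0$ consist of the choice variables together with $c_0$ and $c_1$, which get the labels $0$ and $1$. The gadget has three properties.

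1. After identifying $x'$ with $x$, the set $V_0\cup\{x\}$ is unconstrained. This follows from (S1).
2. There are solutions $\xi^{01}$ and $\xi^{10}$ with $(x,x')=(0,1)$ and $(1,0)$. For these, set all branches equal to one element of $Z'$.
3. No solution has $x\ne x'$ and gives every variable in $V_0$ its label. In such a solution all branches would lie in $Z'$, contrary to (S2).

For $v\in V_0$, let $\nu_v$ be $\pi_v$ conditioned on $f_v$ being equal to the label of $v$. Given an order of the voters, let $\alpha_{v,i}$ be the conditional mean of bit $i$ under $\nu_v$ given the earlier bits. Put
$$q_i=\sum_{v\in V_0}\mathbb E_{\nu_v}(\alpha_{v,i}-p_v)^2 .$$
For every order, Pinsker's inequality and the chain rule give $\sum_iq_i\le\sum_vD(\nu_v\|\pi_v)=O(L)$. Fix an integer $M\ge2/\rho$ and put $\eta=1/(2M^3)$.

**Step 2: intervals of small weight do not matter.** Fix an order and an interval $B$ with $\sum_{i\in B}q_i\le\eta$. Both may depend on $h$. Write a row as $(a,b,s)$, its parts before, inside and after $B$. Measures of sets in this step are taken under $\pi_j$.

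*Claim.* There is no subsequence on which the following holds with $\tau$ noticeable: there is a set $A$ of prefixes of measure at least $\tau$, and for each $a\in A$ there are sets $A_0(a),A_1(a)\subseteq\{0,1\}^B$ of measure at least $\tau$, such that
$$\Pr_s[f_j(a,b_0,s)\ne f_j(a,b_1,s)]\ge\tau\quad\text{for all }b_0\in A_0(a),\ b_1\in A_1(a).$$

Suppose otherwise. Generate two rows $Y^0,Y^1$ bit by bit, as follows.

- They share a prefix $a$, conditioned to lie in $A$.
- On $B$ they are conditioned to lie in $A_0(a)$ and $A_1(a)$ respectively. At each step the two next bits are coupled to agree as often as possible.
- They share a suffix, conditioned on $f_j(Y^0)\ne f_j(Y^1)$.

Let $\beta_i^0,\beta_i^1$ be the conditional means of their $i$-th bits. These bits differ with conditional probability $|\beta_i^0-\beta_i^1|$, which vanishes outside $B$. Each of the three conditionings costs at most $\log(1/\tau)$ in relative entropy. Hence
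$$\mathbb E\sum_i\big[(\beta_i^0-p_j)^2+(\beta_i^1-p_j)^2\big]=O(L). \tag{9}$$

Give each voter an independent uniform level $\ell_i\in[M]$. For $0\le r\le M$, let $H^r$ agree with $Y^1$ on the voters of level at most $r$, and with $Y^0$ elsewhere. Since $H^0=Y^0$ and $H^M=Y^1$, there is $r$ such that the pair $(H,H')=(H^{r-1},H^r)$ satisfies
$$\Pr[f_j(H)\ne f_j(H')]\ge1/M .$$
Reveal $\ell_i$ only at step $i$. Given the past, $(H_i,H_i')$ has some law $\kappa$, whose off-diagonal mass is
$$\omega=|\beta_i^0-\beta_i^1|/M\le1/M .$$

We now construct a process on the gadget in which the rows of $V_0$ have the laws $\nu_v$ and the pair $(x,x')$ usually follows $(H,H')$. Call step $i$ *blocked* if $i\in B$ and $|\alpha_{v,i}-p_v|>1/M$ for some $v\in V_0$.

At an unblocked step, every $\alpha_{v,i}$ lies in $[\omega,1-\omega]$. Use $\xi^{01}$ and $\xi^{10}$ with probabilities $\kappa(01)$ and $\kappa(10)$. This contributes some amount $e_v\in[0,\omega]$ to the mean of $v$. With the remaining probability $1-\omega$, use property 1 and Lemma 4(a) to draw a solution with $x=x'$ and with means
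$$\frac{\kappa(11)}{1-\omega}\ \text{ for }x,\qquad \frac{\alpha_{v,i}-e_v}{1-\omega}\ \text{ for }v\in V_0 .$$
These numbers lie in $[0,1]$. They are within $2\omega$ of the conditional mean of $H_i$ and of $\alpha_{v,i}$, respectively.

Altogether $(x,x')$ has law $\kappa$, and each $v\in V_0$ has mean $\alpha_{v,i}$. The conditional mean of $H_i$ lies between $\beta_i^0$ and $\beta_i^1$. So this step is a $t_i$-perturbation with
$$t_i\le C\Big(\max_v|\alpha_{v,i}-p_v|+|\beta_i^0-p_j|+|\beta_i^1-p_j|\Big). \tag{10}$$
Finish the step by drawing $(Y_i^0,Y_i^1,\ell_i)$ from its conditional law, further conditioned on $(H_i,H_i')$ being the value given to $(x,x')$.

At a blocked step, use Lemma 4(a) with $x=x'$ of mean $p_j$ and with means $\alpha_{v,i}$ on $V_0$. Draw $(Y_i^0,Y_i^1,\ell_i)$ independently from its conditional law. Then (10) still holds.

The rows of $V_0$ and the auxiliary variables have exactly their intended laws. By (9) and (10), the process is cheap. By Markov's inequality, some step is blocked with probability at most $M^2\eta=1/(2M)$. So, with probability at least $1/(2M)$, the assignment $v\mapsto f_v(X^v)$ gives $V_0$ its labels and has $x\ne x'$. By Lemma 5, it is a solution with probability $1-o(1)$. This contradicts property 3 and proves the claim.

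**Step 3: the deciding voters.** Let
$$J=\Big\{i:\sum_{v\in V_0}\big(\nu_v(y_i=1)-p_v\big)^2>\eta\Big\}.$$
By Jensen's inequality, the displayed sum is at most $q_i$ in every order. Hence $|J|=O(L)$.

For $i\notin J$, put $i$ first and apply the claim with $B=\{i\}$, $A_0=\{0\}$ and $A_1=\{1\}$. Choosing the worst $i$ for each $h$, we conclude that
$$\max_{i\notin J}\Pr[f_j(y)\ne f_j(y\oplus e_i)]\quad\text{is negligible}, \tag{11}$$
where $e_i$ is the $i$-th unit vector.

Now take an order with $J$ first. Divide the other voters greedily into $O(L)$ intervals, each of which is a singleton or has $\sum_{i\in B}q_i\le\eta$. For such an interval put
$$G(a,b)=\mathbb E_sf_j(a,b,s),\qquad \Delta_B=\mathbb E_a\operatorname{Var}_bG .$$
Orthogonality of martingale increments gives
$$\big\|f_j-\mathbb E[f_j\mid y_J]\big\|_2^2=\sum_B\Delta_B .$$

Suppose that $\Delta=\max_B\Delta_B$ is noticeable along a subsequence. By (11), the maximizing interval is eventually not a singleton. The prefixes with $\operatorname{Var}_bG\ge\Delta/2$ have measure at least $\Delta/2$. For each of them, the positive and negative parts of $G-\mathbb E_bG$ both have mean at least $\Delta/4$. So both sets
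$$\{b:\pm(G-\mathbb E_bG)\ge\Delta/8\}$$
have measure at least $\Delta/8$. This contradicts the claim with $\tau=\Delta/8$.

Thus $\sum_B\Delta_B$ is negligible. Rounding $\mathbb E[f_j\mid y_J]$ to the nearest bit completes the proof. ∎

## 6. Circuits and cycles

A *circuit* is a pair $(S,b)$ with $b\in\{0,1\}^S\setminus P_S$ and $b\oplus e_j\in P_S$ for all $j\in S$. Equivalently, it is a minimal partial assignment with no extension in $P$. Every partial assignment with no extension in $P$ contains a circuit. For an arrangement, these are the signed circuits used by Terao.

By our reductions, every circuit has $|S|\ge2$. Call it a *parity circuit* if $P_S$ is a parity class. In that case $|S|\ge3$. Say that $j\in S$ is *flexible in $P_S$* if two elements of $P_S$ differ exactly at $j$.

Following Nehring and Puppe [NP], form a directed graph on the literals $(j,a)\in[m]\times\{0,1\}$. Each circuit $(S,b)$ contributes the arcs
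$$(j,b_j)\to(l,1-b_l)\qquad(j,l\in S,\ j\ne l).$$
An issue is *cyclic* if one of its literals lies on a directed cycle, and *acyclic* otherwise.

**Lemma 9.**

(a) Suppose a directed cycle leaves a literal of $j$ by an arc of the circuit $(S,b)$, and $j$ is flexible in $P_S$. Then $j$ is pinned.

(b) If $j$ lies in a non-parity circuit $(S,b)$, then $j$ is pinned or flexible in $P_S$.

(c) If $j$ lies in both a parity circuit and a non-parity circuit, then $j$ is pinned.

*Proof.* (a) Let the cycle be $(j_0,a_0)\to\dots\to(j_t,a_t)=(j_0,a_0)$, with $j_0=j$, and let $(S_s,b^s)$ be the circuit of its $s$-th arc. Take $t$ constraints. For $s<t$, identify the variables of type $j_s$ in constraints $s$ and $s+1$. Let $x$ and $x'$ be the variables of type $j$ in the first and last constraints. Let $z$ list, for all $s$, the variables of constraint $s$ with types in $S_s\setminus\{j_{s-1},j_s\}$. This defines a relation $R(x,x',z)$.

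Let $z^0$ give these variables the values prescribed by the $b^s$. At $z^0$, each link of the chain allows its two literals to be both true or both false, and forbids "true, then false". Hence $R^{z^0}$ is either equality or one of the two order relations.

Suppose $R^{z^0}$ is equality. Use flexibility in the first link and keep $z^0$ in the others. This gives a fiber containing $(0,a)$ and $(1,a)$ for some $a$. The relation
$$\exists y\ \big[R(x,y,z)\wedge R(x',y,z)\big]$$
then has an equality fiber and a full fiber.

Suppose instead that $R^{z^0}=\{00,01,11\}$; the other order is symmetric. Sample the constraints successively from $\mu$, conditioning each on its shared variable. Every solution has positive probability, and $x,x'$ have the same law. Since $01$ occurs, so does $10$, say in $R^{z^1}$. The composition $R\circ R\circ R$, with three separate parameter tuples, has fiber $\{00,01,11\}$ at $(z^0,z^0,z^0)$ and a full fiber at $(z^0,z^1,z^0)$. Its intersection with its transpose shows that $j$ is pinned.

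(b) Suppose $j$ is not flexible in $P_S$. Let $H$ be the set of all $b$ such that $(S,b)$ is a circuit. If $H$ were closed under adding $e_j\oplus e_l$ for every $l\in S\setminus\{j\}$, it would contain a parity class, and $P_S$ would be the other class. So there are $b\in H$ and $l\neq j$ with $b'=b\oplus e_j\oplus e_l\notin H$.

Since $b\oplus e_l\in P_S$ and $j$ is not flexible, $b'\notin P_S$. Hence $b'$ contains a circuit with support $S'\subsetneq S$. This support contains $j$ and $l$, because $b\oplus e_l$ and $b\oplus e_j$ lie in $P_S$. The restrictions of $b$ and $b\oplus e_j$ both lie in $P_{S'}$, so $j$ is flexible in $P_{S'}$. Apply (a) to the cycle
$$(j,1-b_j)\to(l,b_l)\to(j,1-b_j),$$
whose first arc comes from $S'$ and whose second comes from $S$.

(c) Let $(S,b)$ be the non-parity circuit. By (b), we may assume that $j$ is flexible in $P_S$. With $u,u'$ of type $j$, the relation $P_S(u,z)\wedge P_S(u',z)$ then has a full fiber. At $z=b|_{S\setminus\{j\}}$, its fiber is a single diagonal point.

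The equation $x\oplus x'=u\oplus u'$ on variables of type $j$ is definable. To define it, write the parity relation as $\Pi(x,y,w)$, where $y$ is one variable and $w$ is a nonempty tuple, and project
$$\Pi(x,y,w)\wedge\Pi(x',y',w)\wedge\Pi(u,y,w')\wedge\Pi(u',y',w').$$
Conjoin this equation with the previous relation and project away $u,u'$. The result has a full fiber and an equality fiber. ∎

The supports of the circuits divide the issues into connected components, and $P$ is the product of its projections to these components.

By Theorem A, on each parity circuit the rule $f$ is at negligible distance from a consistent affine rule with a common set $I$ of voters. Two distinct affine functions differ on measure at least $\rho$. So, for large $h$, these approximations agree wherever parity circuits overlap. On a component with at least one circuit, all of them parity circuits, they form the required consistent rule. Discard such components.

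Let $j$ be a cyclic issue that remains. By Lemma 9(a,b), it is pinned or lies in a parity circuit. In the second case, a chain of overlapping parity circuits connects it to an issue $l$ that also lies in a non-parity circuit. By Lemma 9(c) and Proposition 8, $f_l$ is at negligible distance from a function of $O(L)$ voters. An affine function is at distance at least $\rho$ from any function that ignores one of its variables. So the common set $I$ along the chain has size $O(L)$.

In both cases $f_j$ is at negligible distance from a function of $O(L)$ voters. Replacing $f_j$ by that function keeps the error negligible. We may therefore assume that **there is a set $J$ of $O(L)$ voters such that $f_j$ depends only on $J$ for every cyclic issue $j$.**

## 7. Repairing the acyclic issues

We erase a negligible set of values and then fill them in one at a time.

**Lemma 10.** Let $(S,b)$ be a circuit and let $j\in S$ be acyclic. Then $P_S$ is closed under setting coordinate $j$ to $1-b_j$.

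*Proof.* Otherwise, some modified vector contains a circuit $(S',b')$ with $j\in S'\subseteq S$ and $b'_j=1-b_j$. The vector $b\oplus e_j\in P_S$ does not contain this circuit. So $b'_l\ne b_l$ for some $l\in S'\setminus\{j\}$. Then $(j,b_j)\to(l,b'_l)\to(j,b_j)$ is a cycle, a contradiction. ∎

### Circuit trees

A *circuit tree* $\mathcal T$ is a finite tree whose nodes are labelled by circuits. A node labelled $(S,b)$ has one *slot* for each $j\in S$, with type $j$ and sign $b_j$. Each edge joins a slot of one endpoint to a slot of the other. Joined slots must have the same acyclic type and opposite signs, and no slot is used twice. Unused slots are *open*. Since every node has at least two slots, there are at least two open slots.

Consider the assignments of bits to all slots in which joined slots agree and each node reads an element of its $P_S$. Let $R_{\mathcal T}$ be the set of their restrictions to the open slots. Let $b_{\mathcal T}$ be the vector of signs of the open slots.

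**(T1)** $b_{\mathcal T}\notin R_{\mathcal T}$.

Every node needs a slot whose value differs from its sign. Each edge supplies exactly one such slot, and there are fewer edges than nodes.

**(T2)** $b_{\mathcal T}\oplus e_o\in R_{\mathcal T}$ for every open slot $o$.

Root the tree at the node containing $o$, and give every slot its sign. Then flip $o$ and, at each other node, the slot leading to its parent.

**(T3)** If $o$ is an open slot of acyclic type, then $R_{\mathcal T}$ is closed under setting coordinate $o$ to the opposite of its sign.

This is Lemma 10.

**(T4)** If two distinct open slots have type and sign $(j,a)$ and $(l,a')$, then there is a directed walk from $(j,a)$ to $(l,1-a')$.

Follow the path between them. Each node on it supplies one arc.

The walk along any path in the tree passes through one literal of acyclic type for each edge. These literals must be distinct, so paths have at most $2m$ edges. Degrees are at most $m$. Hence **there are only finitely many circuit trees.**

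Given partial functions $g_j$, a *violation* of $\mathcal T$ is a matrix with $n$ columns in $R_{\mathcal T}$ such that, for every open slot $o$, the function $g_o$ is defined on row $o$ and takes the sign of $o$ there.

### Erasing values

**Lemma 11.** One can erase a negligible set of values from each acyclic $f_j$ so that no circuit tree has a violation.

*Proof.* It suffices to treat one tree $\mathcal T$. Sample its nodes from the marginals of $\mu$, moving outward from a root and conditioning on the joined slot. This gives a full-support law $\mu_{\mathcal T}$ on $R_{\mathcal T}$, and each node has its correct marginal law.

Let $A_o$ be the set of rows on which $f_o$ equals the sign of $o$. By (T1), whenever every open row lies in its $A_o$, the rule fails at some node. So $\mu_{\mathcal T}^n(\prod_oA_o)$ is negligible.

If all open slots have acyclic type, (T1)–(T3) show that $R_{\mathcal T}$ is the whole cube minus $b_{\mathcal T}$. After complementing coordinates, Theorem 2(b) gives the result.

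Otherwise let $F$ be the set of open slots of acyclic type. Apply (T2) to an open slot of cyclic type, and then apply (T3). This shows that $R_{\mathcal T}$ projects onto all of $\{0,1\}^F$.

Every assignment $w\in R_{\mathcal T}^J$ to the columns in $J$ has probability $e^{-O(L)}$. So there is a negligible $\delta'$ that bounds the conditional probability of $\prod_oA_o$ given any $w$. If $w$ comes from a violation, then it already forces the rows of cyclic type into their sets $A_o$. By (3),
$$\prod_{o\in F}\pi_o(A_o\mid y_J=w^o)^C\le\delta' .$$
If $F$ is empty, this is impossible for large $h$, so there is no violation. Otherwise, for each $o\in F$, erase $f_o$ at every $y\in A_o$ with
$$\pi_o(A_o\mid y_J)\le(\delta')^{1/(C|F|)} .$$
For each $o$ this erases measure at most $(\delta')^{1/(C|F|)}$, and it destroys every violation. ∎

### Filling them in

Let $g$ be the resulting partial rule, and suppose that $g_j(y)$ is undefined. Then $j$ is acyclic. We show that one of the two values of $g_j(y)$ creates no violation.

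Suppose instead that, for each $a\in\{0,1\}$, setting $g_j(y)=a$ creates a violation of a tree $\mathcal T_a$. Call an open slot *special* if it has type $j$ and carries the row $y$. Each $\mathcal T_a$ has a special slot, and all its special slots have sign $a$.

If both trees had two special slots, (T4) would give walks from $(j,0)$ to $(j,1)$ and back. This is impossible because $j$ is acyclic. So one tree, say $\mathcal T_1$, has exactly one special slot.

Join a separate copy of $\mathcal T_1$, by that slot, to each special slot of $\mathcal T_0$. The result is a circuit tree. The violating matrices agree on the joined slots, since all of them carry $y$. No special slot remains open. So we obtain a violation that uses only previously defined values, a contradiction.

Repeating this step gives a total rule $g$ with no violations, at negligible distance from $f$. The one-node trees show that no outcome of $g$ contains a circuit. Hence $g$ is consistent. This is the contradiction sought in Section 4, and **Theorem 1 is proved.** ∎

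## 8. Consequences and sharpness

**Corollary 12 (quantitative Terao theorem).** Let $P$ be the set of chamber sign vectors of an indecomposable real central arrangement with at least three hyperplanes, and let $\mu$ have full support. Suppose $\operatorname{err}(f)\le\delta$. Then either some $f_j$ is within $C\delta^c$ of a constant, or there are a voter $i$ and a bit $s$ such that every $f_j$ is within $C\delta^c$ of $y\mapsto y_i\oplus s$.

*Proof.* By Theorem 1, it suffices to classify the consistent rules $g$ with no constant component. We use a pivotal-voter argument in the style of Barberà [Ba].

Consider a minimal dependent set of $k\ge3$ hyperplanes. After reorientation, its sign vectors are exactly the nonconstant vectors of $\{0,1\}^k$ [T, Lemma 3.3]. Suppose that voter $i$ is pivotal for $g_1$ and that voter $i'\ne i$ is pivotal for $g_2$. Fix two pairs of rows that witness this. Let row 3 be the complement of row 1 away from $i$, and the complement of row 2 at $i$.

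Every column is then nonconstant, whichever members of the two pairs we use and whatever rows $4,\dots,k$ are. Choose these rows so that every output equals the output on row 3. This contradicts consistency.

So on this set of hyperplanes $g_l(y)=y_i\oplus s_l$ for a single voter $i$. The vector $(s_l)$ is constant, since otherwise voter $i$ could submit it and produce the outcome $0$. Reorientation does not affect this conclusion. The minimal dependent sets connect all the hyperplanes [T, Lemma 2.1], so $i$ and $s$ are the same throughout. ∎

**Corollary 13 (AND testing).** Suppose $f(x\wedge y)=f(x)\wedge f(y)$ with probability at least $1-\delta$ for independent uniform $x,y$. Then $f$ is within $C\delta^c$ of a constant or of a conjunction of variables, for absolute constants $c,C>0$.

*Proof.* Theorem 1 gives $g_1,g_2,g_3$ with $g_3(x\wedge y)=g_1(x)g_2(y)$ for all $x,y$, where $g_1,g_2$ are close to $f$ under the uniform measure. If either is identically zero, we are done. Otherwise $g_3\not\equiv0$. Substituting $\mathbf 1$ for $x$ or $y$ then gives $g_1(\mathbf 1)=g_2(\mathbf 1)=1$ and $g_1=g_2=g_3$. The support of this function is closed upward and under intersection, so the function is a conjunction. ∎

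**Corollary 14 (Kneser graphs).** Fix $0<p<1/2$. There is $C$ such that the following holds for $0<\varepsilon\le1/2$ and all sufficiently large $n$ with $pn$ an integer. If a family $\mathcal F\subseteq\binom{[n]}{pn}$ spans at most an $\varepsilon^C$ fraction of the disjoint pairs, then all but $\varepsilon\binom n{pn}$ of its members lie in an intersecting family determined by at most $\varepsilon^{-C}$ coordinates.

*Proof.* Apply Theorem 2(b) with $k=2$ to complements. This gives the removal lemma for set families under the $p$-biased measure, with error threshold $\varepsilon^{O(1)}$. Friedgut and Regev deduce the stated conclusion from that removal lemma with only polynomial losses [FR, Corollary 3.2 and Theorem 7.2]. ∎

**Proof of Theorem 3.** Let
$$P=\big(\{0,1\}^3\setminus\{000\}\big)\cup\{(2,0,2),(0,2,2)\}.$$
For large odd $N$, Behrend's construction [Be] gives a set $B\subseteq\mathbb Z_N$ of density $\beta\ge e^{-C\sqrt{\log N}}$ in which $a+b=2c$ forces $a=b=c$.

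Let $s(y)$ be the number of twos in the row $y$, modulo $N$. Set $f_1(y)=f_2(y)=0$ if $s(y)\in B$. Set $f_3(y)=0$ if $s(y)\in\{2c:c\in B\}$. All other values are $1$.

Every profile satisfies $s(X^1)+s(X^2)=s(X^3)$. So the rule fails exactly on the event
$$E=\{s(X^1)=s(X^2)\in B\}.$$

Fix $N$ and let $n\to\infty$. A binomial variable with fixed success probability in $(0,1)$ and a growing number of trials becomes uniform modulo $N$. Apply this to $s(X^2)$ given $X^1$, and to $s(X^1)$ given $X^2$ or $X^3$. We obtain $\Pr[E]=\beta/N+o(1)$. We also obtain $\Pr[E\mid X^j]\le1/N+o(1)$ for each $j$, outside a set of rows of measure $o(1)$.

On every profile in $E$, a consistent rule must differ from $f$ on some row. Therefore
$$\beta/N\le3\operatorname{dist}(f)/N+o(1).$$
For large $n$ we thus have $0<\operatorname{err}(f)\le2/N$ and $\operatorname{dist}(f)\ge\beta/4$. Letting $N\to\infty$ proves the theorem. ∎

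## References

- [AF] Y. Alekseev, Y. Filmus, *Approximate polymorphisms of predicates*, arXiv:2506.12155; ECCC TR25-074.
- [ARS] R. Anstee, L. Rónyai, A. Sali, *Shattering news*, Graphs Combin. 18 (2002).
- [Ba] S. Barberà, *Pivotal voters: a new proof of Arrow's theorem*, Econom. Lett. 6 (1980).
- [Be] F. Behrend, *On sets of integers which contain no three terms in arithmetical progression*, Proc. Nat. Acad. Sci. USA 32 (1946).
- [CFMMS] G. Chase, Y. Filmus, D. Minzer, E. Mossel, N. Saurabh, *Approximate polymorphisms*, STOC 2022; arXiv:2106.00093.
- [DH] E. Dokow, R. Holzman, *Aggregation of binary evaluations*, J. Econom. Theory 145 (2010).
- [FLMM] Y. Filmus, N. Lifshitz, D. Minzer, E. Mossel, *AND testing and robust judgement aggregation*, STOC 2020; arXiv:1911.00159.
- [FR] E. Friedgut, O. Regev, *Kneser graphs are like Swiss cheese*, Discrete Analysis 2018:2.
- [Ka] G. Kalai, *A Fourier-theoretic perspective on the Condorcet paradox and Arrow's theorem*, Adv. Appl. Math. 29 (2002).
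- [Ke] N. Keller, *A tight quantitative version of Arrow's impossibility theorem*, J. Eur. Math. Soc. 14 (2012).
- [Ma] K. Marton, *A simple proof of the blowing-up lemma*, IEEE Trans. Inform. Theory 32 (1986).
- [M] E. Mossel, *A quantitative Arrow theorem*, Probab. Theory Related Fields 154 (2012).
- [MOS] E. Mossel, K. Oleszkiewicz, A. Sen, *On reverse hypercontractivity*, Geom. Funct. Anal. 23 (2013).
- [N] I. Nehama, *Approximately classic judgement aggregation*, Ann. Math. Artif. Intell. 68 (2013).
- [NP] K. Nehring, C. Puppe, *Abstract Arrowian aggregation*, J. Econom. Theory 145 (2010).
- [T] H. Terao, *Chambers of arrangements of hyperplanes and Arrow's impossibility theorem*, Adv. Math. 214 (2007); arXiv:math/0608591.
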